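\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Inv}{C^\infty(M)^G}

\begin{document}

\title{{\bf Invariant functions as coordinates on the\\ reduced spaces of a Poisson action}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marsden--Weinstein reduction produces symplectic manifolds out of the level
sets of a momentum map. In 2002 Ortega used the optimal momentum map to extend
this construction to proper canonical actions on Poisson manifolds, assuming
that the isotropy subgroup of the chosen momentum value acts properly on the
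level set. In this note we give a short proof of his theorem in which invariant
functions serve as coordinates on the reduced space. One application of the
local normal form of a submersion yields both the smooth structure of the
quotient and the nondegeneracy of the reduced form. The proof needs neither
slices nor a Lie group structure on the isotropy subgroup. It does not use
Ortega's assumption either, and we deduce that this assumption always holds.
\end{abstract}

\section{Introduction}

Consider a free, proper, and canonical action of a Lie group $G$ on a
symplectic manifold, with an equivariant momentum map $\mathbf{J}$. By the
theorem of Marsden and Weinstein~\cite{mw} and Meyer~\cite{meyer}, the quotients
$\mathbf{J}^{-1}(\mu)/G_\mu$ are symplectic manifolds. Actions that are not free
are treated in~\cite{acg, sl, bl}, where the Poisson algebra of invariant
functions plays a central part.

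Ortega and Ratiu~\cite{optimal} replaced $\mathbf{J}$ by the {\bfi optimal
momentum map} $\J$, which exists for every proper canonical action on a Poisson
manifold $M$. Ortega~\cite{ortega} then proved that
$M_\rho=\J^{-1}(\rho)/G_\rho$ is a symplectic manifold whenever $G_\rho$ acts
properly on $\J^{-1}(\rho)$. His proof makes $G_\rho$ into a Lie group,
determines its Lie algebra, and applies the quotient theorem for proper actions
with fixed isotropies. For nondegeneracy it combines the Slice Theorem, a
description of the differentials of invariant functions, and the identity
$T_m(G\cdot m)\cap T_m\J^{-1}(\rho)=T_m(G_\rho\cdot m)$, which is proved
in~\cite[Proposition 2.1]{optimal reduction}.

The theorem reappears, with the same hypothesis, in~\cite{optimal reduction,
book}. It has been extended to Dirac manifolds~\cite{jr} and used to describe
the symplectic leaves of the orbit type strata of $M/G$~\cite{for}. The work
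closest in spirit to ours is that of \'Sniatycki~\cite{sniatycki}, who obtains
such leaves directly from the reduced Poisson algebra. To do so he regards $M/G$
as a subcartesian space and extends Sussmann's orbit theorem to those spaces.

In this note we will prove Ortega's theorem without any of the ingredients just
listed. The level set $\J^{-1}(\rho)$ carries a closed two--form whose kernel is
the common kernel of the differentials of the invariant functions. This form has
constant rank, because it is preserved by flows that join any two points of the
level set. Since invariant functions separate orbits, a maximal independent
family of them is then a chart of $M_\rho$. In such a chart it is evident that
the projection onto $M_\rho$ collapses exactly the kernel of the form.

The tools are classical: averaging over a proper action~\cite{palais}, the
Stefan--Sussmann theorem, which is already needed to define $\J$, and the
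passage to the quotient by the kernel of a closed form of constant rank
(see~\cite{lm}). The use of functionally independent generators of a Poisson
algebra goes back to Lie's function groups (see~\cite{weinstein}). Our
contribution is the way in which they are combined, and the resulting removal of
the hypothesis on $G_\rho$, which we have not found in the literature.

\section{The optimal momentum map and the invariant functions}

Throughout, $(M,\{\cdot,\cdot\})$ is a Hausdorff and second countable Poisson
manifold, and $\Phi:G\times M\to M$ is a proper action of a Lie group by Poisson
diffeomorphisms. Hamiltonian vector fields are defined by $X_f[h]=\{h,f\}$, so
that $[X_f,X_h]=-X_{\{f,h\}}$. If $f,h\in\Inv$, then $X_f$ and $\{f,h\}$ are
$G$--invariant.

The facts in this section are known~\cite{palais, optimal, ortega}, and we prove
them to keep the note self--contained. The properness of the action enters the
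proof of the main theorem only through the following lemma.

\begin{lemma}
\label{averaging}
Let $m,m'\in M$.
\begin{description}
\item[(i)] If $f(m)=f(m')$ for all $f\in\Inv$, then $G\cdot m=G\cdot m'$.
\item[(ii)] If $u$ is a smooth invariant function on an invariant open set
$W\ni m$, then $\dd u(m)=\dd f(m)$ for some $f\in\Inv$.
\end{description}
\end{lemma}

\noindent\textbf{Proof.\ \ } For $\varphi\in C^\infty(M)$ with compact support
put $\varphi^G(z):=\int_G\varphi(g\cdot z)\,dg$, where $dg$ is a right invariant
Haar measure. By properness, as $z$ ranges over a compact set the integrand
vanishes outside a fixed compact subset of $G$. Hence $\varphi^G\in\Inv$. Given
an invariant open set $W\ni m$, we can choose $\varphi\geq0$ with compact
support in $W$ and $\varphi^G(m)=1$.

{\bf (i)} Orbits of a proper action are closed. If $m\notin G\cdot m'$, take
$W=M\setminus G\cdot m'$. Then $\varphi^G(m)=1$ and $\varphi^G(m')=0$.

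{\bf (ii)} We may assume that $u(m)=0$. The function $f:=(\varphi u)^G$ equals
$\varphi^G u$ on $W$, so $\dd f(m)=\dd u(m)$. \quad$\blacksquare$

\medskip

The {\bfi $G$--characteristic distribution} is
\[
A_G'(m):=\{X_f(m)\mid f\in\Inv\},\qquad m\in M.
\]
Its {\bfi leaves} are the sets of points that can be reached from a given point
by finitely many flows of the vector fields $X_f$, $f\in\Inv$. The {\bfi optimal
momentum map} $\J:M\to M/A_G'$ sends each point to its leaf.

An injectively immersed submanifold $N\subset M$ is {\bfi initial} if every
smooth map into $M$ with values in $N$ is smooth as a map into $N$. We use the
Stefan--Sussmann theorem~\cite{stefan, sussmann} in the following form: {\it if
the distribution $D$ spanned by a family of smooth vector fields is preserved by
their flows, then the accessible sets of the family are the maximal integral
manifolds of $D$. Each of them is a connected initial submanifold $N$ with
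$T_mN=D(m)$ for all $m\in N$.} Such an $N$ is second countable, being connected
and immersed in $M$. We always give a leaf its manifold topology, which may be
finer than the one induced by $M$.

\begin{proposition}
\label{leaves}
Let $\rho\in M/A_G'$ and $N:=\J^{-1}(\rho)$.
\begin{description}
\item[(i)] $N$ is an initial submanifold of $M$, and $T_mN=A_G'(m)$ for all
$m\in N$.
\item[(ii)] $G$ permutes the leaves, and the isotropy subgroup
$G_\rho=\{g\in G\mid g\cdot N=N\}$ acts on $N$ by diffeomorphisms.
\item[(iii)] Two points $z,z'\in N$ lie on the same $G_\rho$--orbit if and only
if $f(z)=f(z')$ for all $f\in\Inv$.
\end{description}
\end{proposition}

\noindent\textbf{Proof.\ \ } Let $f,h\in\Inv$ and let $F_t$ be the flow of
$X_f$. Each $F_t$ is an equivariant Poisson diffeomorphism between invariant
open sets. Hence $h\circ F_{-t}$ is invariant, and by Lemma~\ref{averaging}(ii)
\[
T_mF_t\cdot X_h(m)=X_{h\circ F_{-t}}(F_t(m))\in A_G'(F_t(m)).
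\]
So the flows preserve $A_G'$, and the Stefan--Sussmann theorem gives {\bf (i)}.
Part {\bf (ii)} holds because the flows are equivariant and $N$ is initial. In
{\bf (iii)}, equality of all invariant functions gives $z'=g\cdot z$ for some
$g\in G$, by Lemma~\ref{averaging}(i). The leaves $g\cdot N$ and $N$ then meet,
so $g\in G_\rho$. The converse is clear. \quad$\blacksquare$

\section{The optimal reduction theorem}

Give $M_\rho:=\J^{-1}(\rho)/G_\rho$ the quotient topology, and let
$\pi_\rho:\J^{-1}(\rho)\to M_\rho$ be the projection. We call $M_\rho$ a {\bfi
regular quotient manifold} if it has a smooth structure, necessarily unique, for
which $\pi_\rho$ is a submersion. The following statement
is~\cite[Theorem 3.1]{ortega} with the hypothesis on $G_\rho$ omitted.

\begin{theorem}[Optimal reduction]
\label{main}
Suppose that a Lie group $G$ acts properly and canonically on a Poisson manifold
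$(M,\{\cdot,\cdot\})$, with optimal momentum map $\J$. For every
$\rho\in M/A_G'$, the space $M_\rho$ is a regular quotient manifold, and it
carries a unique symplectic form $\omega_\rho$ such that
\begin{equation}
\label{reduced form}
(\pi_\rho^\ast\omega_\rho)(m)(X_f(m),X_h(m))=\{f,h\}(m)
\end{equation}
for all $m\in\J^{-1}(\rho)$ and all $f,h\in\Inv$.
\end{theorem}

\begin{remark}
\normalfont
The proof does not presuppose the symplectic foliation of $M$. As
in~\cite{ortega}, that foliation is therefore recovered as the case $G=\{e\}$.
For general $G$, formula~(\ref{reduced form}) says that
$\pi_\rho^\ast\omega_\rho$ is the restriction to $\J^{-1}(\rho)$ of the form on
the symplectic leaf that contains it. \quad$\blacklozenge$
\end{remark}

To speak of the omitted hypothesis we need a topology on $G_\rho$. Every
subgroup of a Lie group $G$ has a unique Lie group structure, possibly with
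uncountably many components, that makes it an initial submanifold of
$G$~\cite[Chapter III, \S4.5]{bourbaki}. This is the structure used
in~\cite{ortega}. We need it only for the next two statements, which play no
part in the proof of the theorem.

\begin{corollary}
\label{proper}
For every $\rho\in M/A_G'$, the initial Lie subgroup $G_\rho$ acts properly on
the manifold $\J^{-1}(\rho)$.
\end{corollary}

\begin{example}
\normalfont
{\bf The two topologies of a leaf.} The following action is presented
in~\cite[Example 3.5]{ortega} as one for which $G_\rho$ does not act properly,
so we explain why it does not contradict the corollary. Let $M=\mathbb{T}^4$,
with angles $(\theta_1,\theta_2,\psi_1,\psi_2)$ and symplectic form
$\dd\theta_1\wedge\dd\theta_2+\sqrt2\,\dd\psi_1\wedge\dd\psi_2$. An element
$(\phi_1,\phi_2)$ of $G=\mathbb{T}^2$ adds $\phi_j$ to both $\theta_j$ and
$\psi_j$.

The invariant functions are the functions of the two angles $\theta_j-\psi_j$,
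so $A_G'$ is spanned by the vector fields
$\partial_{\theta_j}-2^{-1/2}\partial_{\psi_j}$, $j=1,2$. Their flow times
$(s_1,s_2)$ identify each leaf with $\mathbb{R}^2$. On a leaf,
$\theta_j-\psi_j$ equals $cs_j$ plus a constant, where $c=1+2^{-1/2}$. Thus
$G_\rho$ acts as the lattice of translations $\Lambda=(2\pi/c)\mathbb{Z}^2$.
This action is proper, and $M_\rho=\mathbb{R}^2/\Lambda$ with
$\omega_\rho=c\,\dd s_1\wedge\dd s_2$.

The argument in~\cite{ortega} takes distinct elements $g_n\in G_\rho$ that tend
to the identity in $G$ and uses the convergence $g_n\cdot z\to z$. This
convergence holds in the topology induced by $M$. In the manifold topology of
the leaf, the sequence $g_n\cdot z$ leaves every compact set.
\quad$\blacklozenge$
\end{example}

\medskip

\noindent\textbf{Proof of the theorem.\ \ } Write $N:=\J^{-1}(\rho)$ and
$\pi:=\pi_\rho$. The letters $f,h,k$ denote elements of $\Inv$. By
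Proposition~\ref{leaves}(i), the $X_f$ restrict to vector fields on $N$ whose
values fill every tangent space.

\medskip

\noindent{\it Step 1: a closed form of constant rank.} Define a two--form on $N$
by
\[
\sigma(X_f,X_h):=\{f,h\}.
\]
Since $\{f,h\}=X_h[f]=-X_f[h]$, the value at a point depends only on the two
vectors. The form is smooth because local frames of $TN$ can be chosen among the
$X_f$. It is closed by the Jacobi identity:
\[
\dd\sigma(X_f,X_h,X_k)
=\sum_{\rm cyclic}\Big(X_f[\{h,k\}]-\sigma([X_f,X_h],X_k)\Big)
=2\sum_{\rm cyclic}\{\{f,h\},k\}=0.
\]
By definition $\mathbf{i}_{X_f}\sigma=\dd(f|_N)$, which has two consequences.
First,
\begin{equation}
\label{kernel}
\ker\sigma(z)=\{v\in T_zN\mid \dd f(z)\cdot v=0\ \text{ for all } f\in\Inv\},
\qquad z\in N.
\end{equation}
Second, by Cartan's formula the flow of each $X_f$ preserves $\sigma$. Finitely
many such flows join any two points of $N$, so $\sigma$ has constant rank, say
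$r$.

\medskip

\noindent{\it Step 2: charts.} Let $m\in N$. By~(\ref{kernel}) there are
$f_1,\dots,f_r\in\Inv$ whose restrictions to $N$ have independent differentials
at $m$. Hence $m$ has a coordinate neighborhood $U\simeq B\times B'$ in $N$, a
product of open balls, on which $\mathbf{f}:=(f_1,\dots,f_r)|_U$ is the
projection onto $B\subset\mathbb{R}^r$. On $U$ we have
$\ker\sigma\subset\ker T\mathbf{f}$ by~(\ref{kernel}), and both have codimension
$r$. Therefore
\begin{equation}
\label{equal kernels}
\ker\sigma=\ker T\mathbf{f}\quad\text{on }U.
\end{equation}
By~(\ref{kernel}) again, every $h\in\Inv$ is constant along the connected factor
$B'$, that is,
\begin{equation}
\label{factor}
h|_U=\widehat h\circ\mathbf{f}\quad\text{for some }\widehat h\in C^\infty(B).
\end{equation}
So two points of $U$ have the same image under $\mathbf{f}$ exactly when all
invariant functions agree on them. By Proposition~\ref{leaves}(iii), this
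happens exactly when they have the same image under $\pi$.

The map $\pi$ is open, as is the orbit map of any group of homeomorphisms. Thus
$\pi|_U$ and $\mathbf{f}$ are continuous open maps with the same fibers, and
there is a homeomorphism $\kappa$ from the open set $\pi(U)$ onto $B$ with
$\kappa\circ\pi|_U=\mathbf{f}$. If $\kappa'$ is another chart of this kind,
built from $h_1,\dots,h_r\in\Inv$, then~(\ref{factor}) and the invariance of the
$h_i$ give
\[
\kappa'\circ\kappa^{-1}=(\widehat h_1,\dots,\widehat h_r)
\]
wherever the left side is defined. The charts therefore form a smooth atlas. The
space $M_\rho$ is Hausdorff because the invariant functions induce continuous
functions that separate its points, and it is second countable because $\pi$ is
open. In the chart $\kappa$ the map $\pi$ is $\mathbf{f}$. Hence $\pi$ is a
submersion and, by~(\ref{equal kernels}), $\ker T\pi=\ker\sigma$.

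\medskip

\noindent{\it Step 3: the reduced form.} For each $z\in N$, the form $\sigma(z)$
induces a nondegenerate form on
\[
T_zN/\ker\sigma(z)\simeq T_{\pi(z)}M_\rho.
\]
This form depends only on $\pi(z)$. Indeed, every $g\in G_\rho$ satisfies
$\pi\circ\Phi_g=\pi$ and preserves $\sigma$, since $X_f$, $X_h$, and $\{f,h\}$
are invariant. We obtain a unique two--form $\omega_\rho$ with
$\pi^\ast\omega_\rho=\sigma$, which is~(\ref{reduced form}), and it is
nondegenerate. Locally $\omega_\rho=s^\ast\sigma$ for a smooth section $s$ of
$\pi$, so $\omega_\rho$ is smooth and closed. \quad$\blacksquare$

\bigskip

\noindent\textbf{Proof of the corollary.\ \ } We keep the notation $N$ and
$\pi$. The action of $G_\rho$ on $N$ is smooth because $N$ is initial. The flows
that define $N$ are equivariant, so all its points have the same compact
isotropy subgroup $H\subset G$, and $H\subset G_\rho$. The map
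\[
G/H\times N\longrightarrow M\times N,\qquad (gH,z)\longmapsto(g\cdot z,z),
\]
is an injective immersion. It is proper because the $G$--action is, so it is an
embedding. Its image contains
\[
R:=\{(z',z)\in N\times N\mid \pi(z')=\pi(z)\},
\]
which by the theorem is a closed embedded submanifold of $N\times N$. Inverting
the embedding on $R$ and composing with a local section of $G\to G/H$, we find
near any point of $R$ a smooth $G$--valued map $\gamma$ with
$\gamma(z',z)\cdot z=z'$. Its values lie in $G_\rho$. As $G_\rho$ is initial,
both $\gamma$ and the inclusion of $H$ are smooth as maps into $G_\rho$. In
particular, $H$ is compact in $G_\rho$.

Now let $g_n\in G_\rho$ and $z_n\in N$ be such that $(g_n\cdot z_n,z_n)$
converges in $N\times N$. The limit lies in $R$. Choosing $\gamma$ near it, we
have $g_n\in\gamma(g_n\cdot z_n,z_n)H$ for large $n$. Hence a subsequence of
$(g_n)$ converges in $G_\rho$, and the action is proper. \quad$\blacksquare$

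\end{document}
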